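\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}

\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand\Pal{\operatorname{Pal}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\PP{\operatorname{P}}

\numberwithin{equation}{section}

\title{Palindromization and the commutator equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vskip 30pt
\noindent
{\sc Abstract}.
\emph{Kassel and Reutenauer showed that de Luca's iterated palindromic closure
has a unique profinitely continuous extension to the free group on $a,b$,
and that the values of this extension are palindromes, namely
the elements $g$ for which $abg$ and $bag$ are conjugate.
We give a short self-contained proof of all these facts.
It rests on the pair of equations $xy=abg$, $yx=bag$
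and needs no result from the theory of Sturmian words.}

\bigskip\bigskip

\section*{Introduction}

Write $u^+$ for the shortest palindrome that begins with a given word~$u$.
De~Luca's \emph{iterated palindromic closure}~\cite{Lu} is the map
$\PP:\{a,b\}^*\to\{a,b\}^*$ given by $\PP(1)=1$ and
$$\PP(wa)=\bigl(\PP(w)a\bigr)^+ , \qquad \PP(wb)=\bigl(\PP(w)b\bigr)^+ .$$
In~\cite{KR}, Kassel and Reutenauer introduced a map $\Pal:F_2\to F_2$,
where $F_2$ is the free group on $a,b$, and proved the following.
The values of $\Pal$ are palindromes, and $\Pal$ agrees with $\PP$ on $\{a,b\}^*$
\cite[Prop.~4.1, Cor.~4.4]{KR}.
The map $\Pal$ is continuous for the profinite topology, and no other extension of
$\PP$ to $F_2$ is \cite[Thm.~6.1, Cor.~6.2]{KR}.
Finally, $g\in F_2$ is a value of $\Pal$ exactly when $abg$ is conjugate to $bag$
\cite[Thm.~7.1]{KR}.

Their proofs draw on three earlier theorems about words.
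The agreement with $\PP$ is deduced from Justin's formula~\cite{Ju}.
The description of the image is proved by an induction which ends in the case
without cancellation; that case is settled by Pirillo's theorem on central
words~\cite{Pi}, applied to a four-letter alphabet, together with de Luca's theorem
that central words are values of~$\PP$.
Perrin and Reutenauer~\cite{PR} later extended $\Pal$ to arbitrary alphabets, with
a quicker proof that its values are palindromes. They too start from Justin's formula,
and they do not revisit the conjugacy criterion.

The present note proves all the above statements without these three theorems.
Instead of studying $g$ alone, we study the pairs $(x,y)$ such that
$$xy=abg \quad\text{and}\quad yx=bag .$$
Such a pair exists precisely when $abg$ and $bag$ are conjugate, and eliminating $g$
leaves the \emph{commutator equation} $xyx^{-1}y^{-1}=aba^{-1}b^{-1}$.
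The solutions of this equation are known from the work of Nielsen~\cite{Ni}
and Mal'cev~\cite{Ma}. We do not quote their result but prove it:
in a shortest solution, each of the four factors of the commutator
must keep a letter, and there are only four letters to keep.
The same pairs give the palindrome property and, by a comparison of lengths,
the agreement with~$\PP$.
Apart from the calculus of reduced words, the only fact that we borrow is
that $F_2$ is residually finite, and it serves only for the uniqueness of the extension.

The note is arranged as follows.
Section~\ref{pairs} expresses $\Pal$ through an action of $F_2$ on pairs.
Section~\ref{closure} treats palindromes and the map~$\PP$, and
Section~\ref{profinite} treats continuity.
In Section~\ref{image}, which depends on Section~\ref{pairs} alone,
we solve the commutator equation and determine the image of~$\Pal$.

\section{An action on pairs}\label{pairs}

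For any group $G$, the formulas
\begin{equation}\label{action}
(x,y)\cdot a=(x,yx) \quad\text{and}\quad (x,y)\cdot b=(xy,y)
\end{equation}
define two permutations of $G\times G$, with inverses
$$(x,y)\cdot a^{-1}=(x,yx^{-1}) \quad\text{and}\quad (x,y)\cdot b^{-1}=(xy^{-1},y).$$
They thus define a right action of $F_2$ on $G\times G$.
(Up to reversal, these are Rauzy's rules for generating standard pairs;
see~\cite[Sect.~2.2]{Lo}.)

Take $G=F_2$ and, for $w\in F_2$, set
\begin{equation}\label{def}
(x_w,y_w)=(a,b)\cdot w \quad\text{and}\quad \Pal(w)=(ab)^{-1}\,x_w\,y_w .
\end{equation}
This is the map of Kassel and Reutenauer. Indeed, their definition is
$\Pal(w)=(ab)^{-1}R_w(ab)$, where $w\mapsto R_w$ is the homomorphism
$F_2\to\Aut(F_2)$ such that $R_a$ sends $a,b$ to $a,ba$ and $R_b$ sends $a,b$ to $ab,b$;
and induction on the length of $w$ gives $(R_w(a),R_w(b))=(x_w,y_w)$.

Call $(x,y)\in F_2\times F_2$ a \emph{solution} if
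\begin{equation}\label{comm}
xyx^{-1}y^{-1}=aba^{-1}b^{-1} .
\end{equation}
Both permutations~\eqref{action} preserve the left-hand side. Hence the action sends
solutions to solutions, and in particular each $(x_w,y_w)$ is a solution.
Equation~\eqref{comm} can be rewritten as $(ab)^{-1}xy=(ba)^{-1}yx$.
So $(x,y)$ is a solution if and only if there is $g\in F_2$ with
\begin{equation}\label{near}
xy=abg \quad\text{and}\quad yx=bag .
\end{equation}
For the solution $(x_w,y_w)$, this element $g$ is $\Pal(w)$.

\section{Palindromes and palindromic closure}\label{closure}

Let $u\mapsto\widetilde u$ denote reversal, the anti-automorphism of $F_2$ that fixes
$a$ and~$b$. An element $u$ is a \emph{palindrome} if $\widetilde u=u$.

\begin{Prop}\label{palindrome}
For every $w\in F_2$, the element $\Pal(w)$ is a palindrome.
\end{Prop}

\begin{proof}
Given a solution $(x,y)$, put $X=(ab)^{-1}x$ and $Y=(ba)^{-1}y$.
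Then \eqref{near} reads
\begin{equation}\label{XY}
g=X\,ba\,Y=Y\,ab\,X ,
\end{equation}
so that $\widetilde g=\widetilde Y\,ab\,\widetilde X$.
Comparing with $g=Y\,ab\,X$, we see that if two of $X,Y,g$ are palindromes,
then so is the third.

Acting by $a$ replaces $(X,Y)$ by $(X,g)$, and acting by $b$ replaces it by $(g,Y)$.
The property that $X$ and $Y$ are both palindromes therefore holds either everywhere
or nowhere on an orbit of solutions.
It holds at $(a,b)$, where $X=b^{-1}$ and $Y=a^{-1}$.
Hence it holds at $(x_w,y_w)$, and $g=\Pal(w)$ is a palindrome.
\end{proof}

(For central words, the factorization~\eqref{XY} into palindromes goes back to
de~Luca and Mignosi~\cite{LM}.)

\begin{Prop}\label{extends}
For every $w\in\{a,b\}^*$, we have $\Pal(w)=\PP(w)$.
\end{Prop}

\begin{proof}
Put $x=x_w$, $y=y_w$ and $g=\Pal(w)$. By \eqref{action} and~\eqref{def},
$$\Pal(wa)=gx \quad\text{and}\quad \Pal(wb)=gy .$$
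By induction on $w$, the elements $x,y,g$ are words of $\{a,b\}^*$,
with $x$ beginning with $a$ and $y$ beginning with~$b$.
Moreover $|g|=|x|+|y|-2$ by~\eqref{near}, and $g$, $gx$, $gy$ are palindromes by
Proposition~\ref{palindrome}.
Since $\Pal(1)=1$, it is enough to show that $gx=(ga)^+$ and $gy=(gb)^+$.
We prove the first equality; the second is symmetric.

Let $gz$ be any palindrome such that $z$ begins with~$a$. We must show that $|z|\ge|x|$.
The palindromes $gz$ and $gy$ begin with the palindrome $g$, so they also end with it.
Hence both $gzy$ and $gyz$ end with~$g$.
Now $zy$ and $yz$ have different first letters but the same number of $a$'s,
so they differ in some later position as well.
Consequently, a common suffix of $gzy$ and $gyz$ has length at most $|z|+|y|-2$. Thus
$$|x|+|y|-2=|g|\le|z|+|y|-2 ,$$
as required.
\end{proof}

(The last step is an instance of the periodicity theorem of Fine and Wilf~\cite{FW};
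counting letters is a familiar way of proving it.)

\section{Continuity}\label{profinite}

A basis of open sets for the \emph{profinite topology} of $F_2$ is given by the fibres
of the homomorphisms from $F_2$ to finite groups~\cite{Ha}.
This topology is Hausdorff because $F_2$ is residually finite, i.e., every element other
than $1$ has a non-trivial image in some finite group.
The next proof uses the same finite action as \cite[Sect.~6]{KR}
(see also \cite[Sect.~4]{PR}), which in our setting is already at hand.

\begin{Thm}\label{continuous}
For the profinite topology, $\Pal$ is continuous, and it is the only continuous map
$F_2\to F_2$ that extends~$\PP$.
\end{Thm}

\begin{proof}
Let $\varphi$ be a homomorphism from $F_2$ to a finite group~$G$. By~\eqref{action},
$$\bigl(\varphi(x_w),\varphi(y_w)\bigr)=\bigl(\varphi(a),\varphi(b)\bigr)\cdot w .$$
So $\varphi(\Pal(w))$ depends only on the image of $w$ in the finite group of permutations
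of $G\times G$. Thus $\varphi\circ\Pal$ is locally constant for every $\varphi$,
which means that $\Pal$ is continuous. It extends $\PP$ by Proposition~\ref{extends}.

A submonoid of a finite group is a subgroup, so $\varphi(\{a,b\}^*)=\varphi(F_2)$
for every~$\varphi$. Hence $\{a,b\}^*$ is dense in the Hausdorff space $F_2$,
and uniqueness follows.
\end{proof}

\section{The commutator equation and the image of $\Pal$}\label{image}

We identify the elements of $F_2$ with reduced words and write $|u|$ for the length
of~$u$. The sign $\equiv$ denotes equality letter by letter, without cancellation.

\begin{Prop}\label{orbit}
The orbit of every solution contains $(a,b)$.
\end{Prop}

\begin{proof}
In the given orbit choose $(x,y)$ with $|x|+|y|$ minimal.
By~\eqref{comm}, $x\neq1$ and $y\neq1$.
Acting on $(x,y)$ by $b$, $ba^{-1}$, $b^{-1}$, $a^{-1}$, $a$ and $ab^{-1}$ gives
$$(xy,y),\quad (xy,x^{-1}),\quad (xy^{-1},y),\quad (x,yx^{-1}),\quad
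(x,yx),\quad (y^{-1},yx).$$
By minimality, each of the products $xy$, $yx^{-1}$, $x^{-1}y^{-1}$ therefore has length
at least $\max(|x|,|y|)$. In other words, in each of these three products
\emph{at most half of either factor cancels}.
Let $p^{-1}p$, $qq^{-1}$ and $rr^{-1}$ be the portions that cancel in them, respectively.

Carry out these three cancellations in $x\cdot y\cdot x^{-1}\cdot y^{-1}$.
We claim that each of the four factors keeps at least one letter.
The two outer factors lose at most half of their letters.
The factor $y$ could disappear only if $y\equiv pq$ with $|p|=|q|$.
But $x$ ends with both $p^{-1}$ and $q$, so this would give $q=p^{-1}$ and $y=1$.
Likewise, $x^{-1}$ could disappear only if $x^{-1}\equiv q^{-1}r$ with $|q|=|r|$.
But $y$ ends with both $q$ and $r$, so this would give $q=r$ and $x=1$.
This proves the claim.

What remains is thus a reduced word, and by~\eqref{comm} it is $aba^{-1}b^{-1}$.
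So each factor keeps exactly one letter:
$$x\equiv a\,p^{-1},\qquad y\equiv p\,b\,q,\qquad
x^{-1}\equiv q^{-1}a^{-1}r,\qquad y^{-1}\equiv r^{-1}b^{-1}.$$
Comparing the two expressions for $x$ and the two for $y$, we get
$$a\,p^{-1}\equiv r^{-1}a\,q \quad\text{and}\quad p\,b\,q\equiv b\,r .$$
Hence $|p|=|r|+|q|$ and $|r|=|p|+|q|$, so $q$ is empty.
If $p$ were not empty, it would begin with $a^{-1}$ by the first equality
and with $b$ by the second. So $p$ is empty too, and $(x,y)=(a,b)$.
\end{proof}

\begin{Thm}\label{conjugacy}
Let $g\in F_2$. Then $abg$ and $bag$ are conjugate if and only if
$g=\Pal(w)$ for some $w\in F_2$.
\end{Thm}

\begin{proof}
If $g=\Pal(w)$, then $abg=x_wy_w$ and $bag=y_wx_w$ by~\eqref{near},
and these two elements are conjugate.

Conversely, suppose that $abg=x\,(bag)\,x^{-1}$, and put $y=bag\,x^{-1}$.
Then $xy=abg$ and $yx=bag$, so $(x,y)$ is a solution.
By Proposition~\ref{orbit}, $(x,y)=(x_w,y_w)$ for some $w\in F_2$,
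and so $g=(ab)^{-1}x_wy_w=\Pal(w)$.
\end{proof}

\begin{Rem}
The statement of Proposition~\ref{orbit} is classical.
Nielsen~\cite{Ni}, who credits Dehn, showed that every solution is a basis of~$F_2$.
The method of minimizing length under moves that preserve the commutator is that of
Mal'cev~\cite{Ma}, and the half-cancellation condition is Nielsen's.
Burns, Edmunds and Farouqi~\cite{BEF} used Mal'cev's argument to treat the equation
with an arbitrary commutator on the right; see also~\cite[Sect.~3]{CE}.
The proof above is a version of this method fitted to a right-hand side of length four.
What we add is the observation that it yields Theorem~\ref{conjugacy} at once,
with no separate treatment of positive words.
\end{Rem}

\begin{Rem}
The proofs in this section remain valid, word for word, for pairs of elements of
a free group $F$ on any alphabet containing $a$ and~$b$.
Therefore, if $g\in F$ and $abg$ is conjugate to $bag$ in $F$, then $g$ lies in $F_2$
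and is a value of~$\Pal$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BEF}
R.~G.~Burns, C.~C.~Edmunds, I.~H.~Farouqi,
\emph{On commutator equalities and stabilizers in free groups},
Canad. Math. Bull. 19 (1976), 263--267.

\bibitem{CE}
L.~P.~Comerford, Jr., C.~C.~Edmunds,
\emph{Products of commutators and products of squares in a free group},
arXiv:math/9310206.

\bibitem{FW}
N.~J.~Fine, H.~S.~Wilf,
\emph{Uniqueness theorems for periodic functions},
Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{Ha}
M.~Hall, Jr.,
\emph{A topology for free groups and related groups},
Ann. of Math. (2) 52 (1950), 127--139.

\bibitem{Ju}
J.~Justin,
\emph{Episturmian morphisms and a Galois theorem on continued fractions},
Theor. Inform. Appl. 39 (2005), 207--215.

\bibitem{KR}
C.~Kassel, C.~Reutenauer,
\emph{A palindromization map for the free group},
Theoret. Comput. Sci. 409 (2008), 461--470; arXiv:0802.4359.

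\bibitem{Lo}
M.~Lothaire,
\emph{Algebraic combinatorics on words},
Cambridge University Press, Cambridge, 2002.

\bibitem{Lu}
A.~de~Luca,
\emph{Sturmian words: structure, combinatorics, and their arithmetics},
Theoret. Comput. Sci. 183 (1997), 45--82.

\bibitem{LM}
A.~de~Luca, F.~Mignosi,
\emph{Some combinatorial properties of Sturmian words},
Theoret. Comput. Sci. 136 (1994), 361--385.

\bibitem{Ma}
A.~I.~Mal'cev,
\emph{On the equation $zxyx^{-1}y^{-1}z^{-1}=aba^{-1}b^{-1}$ in a free group} (Russian),
Algebra i Logika Sem. 1 (1962), no.~5, 45--50.

\bibitem{Ni}
J.~Nielsen,
\emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden},
Math. Ann. 78 (1917), 385--397.

\bibitem{PR}
D.~Perrin, C.~Reutenauer,
\emph{The palindromization map},
arXiv:2211.10638.

\bibitem{Pi}
G.~Pirillo,
\emph{A new characteristic property of the palindrome prefixes of a standard Sturmian word},
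S\'em. Lothar. Combin. 43 (1999).

\end{thebibliography}

\end{document}
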